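\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\def\d{\mathrm{d}}
\def\f{\varphi}
\def\bp{\bar\varphi}
\def\a{\alpha}
\def\b{\beta}
\def\ba{\bar\alpha}
\def\bb{\bar\beta}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\cO{\mathcal{O}}
\def\aut{\mathfrak{aut}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\RM{\mathbb{R}}
\def\CP{\mathbb{CP}}

\begin{document}

\title{Compact ambik\"ahler manifolds without continuous symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a compact connected $4$-manifold $M$ carries two conformally related non-homothetic K\"ahler metrics inducing opposite orientations, then $M$ is a geometrically ruled surface for both complex structures. Moreover, either the universal cover of $M$ has a non-zero infinitesimal automorphism, or $M$ is the Grassmannian of oriented $2$-planes in $\RM^4$, and the two metrics are given by an explicit construction from a pair of scalar products with four distinct relative eigenvalues. The latter structures form a three-parameter family on $S^2\times S^2$ and have no non-zero Killing vector field.
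\end{abstract}
\maketitle

\section{Introduction}

An {\em ambik\"ahler structure} on a $4$-manifold is a pair of K\"ahler structures $(g_\pm,J_\pm)$ whose metrics are conformal to each other and whose complex structures induce opposite orientations \cite{acg1}. We call it {\em proper} if $g_+$ and $g_-$ are not homothetic. Proper ambik\"ahler structures correspond to K\"ahler surfaces with a non-parallel, nowhere vanishing, anti-self-dual conformal Killing $2$-form \cite{pon,acg1}.

These structures appear as an unclassified case in two classification theorems: for compact conformal classes containing two K\"ahler metrics, by Madani, Moroianu and Pilca \cite{mmp}, and for those containing two metrics with non-generic holonomy, by Moroianu \cite{m}. In dimension at least $6$ the K\"ahler solutions all come from the Calabi Ansatz. In dimension $4$, classification results are available under additional assumptions. Apostolov, Calderbank and Gauduchon treated the cases where the conformal Killing form comes from a Hamiltonian form \cite{acg0} or the Ricci tensor is invariant under both complex structures \cite{acg1}. Gauduchon and Moroianu \cite{gm} treated the structures coming from Killing $2$-forms. The resulting proper structures are of Calabi type or ambitoric (see \cite{acg2} for the compact toric theory). To our knowledge no other compact example was known. This leaves two questions. Which compact manifolds carry a proper ambik\"ahler structure? And does such a structure always have a continuous symmetry?

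The answer to the second question is negative. Let $G$ and $G'$ be scalar products on $\RM^4$. The tangent space of the oriented Grassmannian at a plane $\Pi$ is $\mathrm{Hom}(\Pi,\RM^4/\Pi)$. If lengths are measured with $G$ in the source and with $G'$ in the target, the resulting conformal class turns out to contain two K\"ahler metrics. We call these ambik\"ahler structures {\em Grassmannian}. When the eigenvalues of $G'$ with respect to $G$ are distinct, they have no non-zero Killing vector field.

Our main result, Theorem \ref{main}, is that there are no other examples: a compact proper ambik\"ahler manifold whose universal cover has no non-zero infinitesimal automorphism is Grassmannian. The first question is answered in Theorem \ref{ruled}: both underlying complex surfaces are $\CP^1$-bundles over curves, and every oriented $S^2$-bundle over a closed oriented surface occurs. In Theorem \ref{aut} we divide the structures with symmetries into four classes. Two of them are the Calabi type and ambitoric structures. For the other two, whose generic orbits have dimension $3$ and $1$, we do not give normal forms.

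As in \cite{m}, a form which is parallel for one metric becomes a conformal Killing form for the other. We write both K\"ahler conditions in an adapted coframe and differentiate the resulting equations. This produces a pencil of holomorphic bivector fields for each complex structure, which gives Theorem \ref{ruled}. Outside the Calabi type and ambitoric cases, the equations close up into a system of finite type on a connected dense open set. Its compatibility conditions yield either a Killing vector field, or a polynomial system which we identify with that of the Grassmannian structures by looking at a maximum point of the conformal factor.

Our calculus with weighted functions is a Riemannian version of that of Geroch, Held and Penrose \cite{ghp}, which Jeffryes \cite{j} applied to the analogous local problem in Lorentzian signature. Holomorphic bivector fields were used in a similar way in \cite{agg}, for two complex structures inducing the same orientation.

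\section{The conformal Killing equation}\label{s2}

Let $(g_\pm,J_\pm,\omega_\pm)$ be an ambik\"ahler structure on a connected $4$-manifold $M$. We write $g_\pm=e^{\pm\f}g$. Since $\omega_-$ is parallel for $g_-$, the form $e^{3\f}\omega_-$ is a conformal Killing form for $g_+$ \cite[Lemma 4.2]{m}, and symmetrically $e^{-3\f}\omega_+$ is one for $g_-$. In this section we write the K\"ahler conditions in an adapted coframe and derive their differential consequences.

\begin{defi}
An {\em infinitesimal automorphism} is a vector field preserving $g$, $\f$, $J_+$ and $J_-$. The Lie algebra of these vector fields is denoted by $\aut(M)$.
\end{defi}

The endomorphisms $J_\pm$ commute, so $\mathrm TM=\cD_1\oplus\cD_2$, where $J_+=J_-$ on $\cD_1$ and $J_+=-J_-$ on $\cD_2$. Choose local $(1,0)$-forms $\a,\b$ for $J_+$, vanishing on $\cD_2$ and $\cD_1$ respectively, such that $g=|\a|^2+|\b|^2$. Then $\a,\bb$ are of type $(1,0)$ for $J_-$, and
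$$\omega_\pm=\tfrac i2e^{\pm\f}(\a\wedge\ba\pm\b\wedge\bb).$$
The frame dual to $\a,\ba,\b,\bb$ is denoted by $e_1,e_{\bar1},e_2,e_{\bar2}$. We write $\d\f=\d_1\f+\d_2\f$, with $\d_1\f=\f_1\a+\bp_1\ba$ and $\d_2\f=\f_2\b+\bp_2\bb$.

\begin{lemma}
There are unique real $1$-forms $A,B$ such that
\begin{equation}\label{str}
\d\a=iA\wedge\a-\bp_1\,\b\wedge\bb,\qquad \d\b=iB\wedge\b-\bp_2\,\a\wedge\ba .
\end{equation}
\end{lemma}
\begin{proof}
The integrability of $J_\pm$ allows us to write, in a unique way,
$$\d\a=(iA+r_2)\wedge\a+a\,\b\wedge\bb,\qquad \d\b=(iB+r_1)\wedge\b+b\,\a\wedge\ba,$$
with $A,B,r_1,r_2$ real and $r_j\in\cD_j^*$. The equations $\d\omega_\pm=0$ read
$$a\ba+\bar a\a+\d_1\f\pm2r_1=0,\qquad b\bb+\bar b\b+\d_2\f\pm2r_2=0,$$
and the claim follows.
\end{proof}

The forms $A,B$ define a metric connection $D$. A function $f$ has {\em weight} $(m,n)$ if it is multiplied by $e^{-i(m\theta_1+n\theta_2)}$ when $(\a,\b)$ is replaced by $(e^{i\theta_1}\a,e^{i\theta_2}\b)$. We then set
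$$Df=\d f+i(mA+nB)f=f_1\a+f_{\bar1}\ba+f_2\b+f_{\bar2}\bb,\qquad f_{ab}:=(f_a)_b .$$
Differentiating \eqref{str} gives $i\,\d A\wedge\a=D\bp_1\wedge\b\wedge\bb-\bp_1\,\a\wedge\ba\wedge\d_2\f$ and a similar equation for $B$. Since $A,B$ are real and $\d^2\f=0$, we obtain
\begin{gather}
D\f_1=P\ba+S\b+T\bb,\qquad D\f_2=S\a+\bar T\ba+Q\bb,\label{hess}\\
\begin{aligned}
i\,\d A&=k\,\a\wedge\ba+P\,\b\wedge\bb+(\f_1\a-\bp_1\ba)\wedge\d_2\f,\\
i\,\d B&=l\,\b\wedge\bb+Q\,\a\wedge\ba+(\f_2\b-\bp_2\bb)\wedge\d_1\f,
\end{aligned}\label{curv}
\end{gather}
where $P,Q,k,l$ are real and $S,T$ are complex. We put
$$s:=|\f_1|^2,\qquad t:=|\f_2|^2,\qquad Z:=S\bp_1-\bar T\f_1,\qquad W:=S\bp_2-T\f_2 .$$

Two symmetries will be used. Replacing $J_-$ by $-J_-$ exchanges the indices $1$ and $2$, and also the members of the pairs $(P,Q)$, $(k,l)$, $(s,t)$, $(Z,W)$ and $(T,\bar T)$. Exchanging $(g_+,J_+)$ with $(g_-,J_-)$ replaces $(\b,\f,S,T)$ by $(\bb,-\f,-T,-S)$.

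From $D^2f=i(m\,\d A+n\,\d B)f$ we get the commutation rules
\begin{equation}\label{comm}
\begin{gathered}
f_{21}-f_{12}=(m-n)\f_1\f_2f,\qquad f_{\bar21}-f_{1\bar2}=(m+n)\f_1\bp_2f,\\
f_{\bar11}-f_{1\bar1}=\bp_2f_2-\f_2f_{\bar2}+(mk+nQ)f,
\end{gathered}
\end{equation}
together with those obtained by conjugation and by exchanging the indices. Applied to $\f_1$ and $\f_2$, they yield
\begin{equation}\label{DS}
\begin{gathered}
DS=\f_1^2\f_2\a+U\ba+\f_1\f_2^2\b+V\bb,\qquad
DT=\f_1^2\bp_2\a+\bar U\ba+V\b+\f_1\bp_2^2\bb,\\
P_1=k\f_1+W,\qquad Q_2=l\f_2+Z,
\end{gathered}
\end{equation}
where $U:=P_2-s\f_2$ and $V:=Q_1-t\f_1$. In particular,
\begin{equation}\label{DW}
\begin{aligned}
W_1&=0,& W_{\bar1}&=U\bp_2-\bar U\f_2+|S|^2-|T|^2,\\
W_2&=t\f_1\f_2+QS-V\f_2,\qquad& W_{\bar2}&=V\bp_2-t\f_1\bp_2-QT .
\end{aligned}
\end{equation}
Moreover $s_1=P\f_1$ and $s_2=S\bp_1+\bar T\f_1$. The $\a\wedge\ba\wedge\b$-component of $\d(\d A)=0$, and its counterpart for $B$, give
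\begin{equation}\label{k2}
k_2=3P\f_2+s_2,\qquad l_1=3Q\f_1+t_1 .
\end{equation}

On the open set $\cU:=\{\f_1\f_2\ne0\}$ there is a unique coframe, called {\em canonical}, for which $u:=\f_1$ and $v:=\f_2$ are positive. In this coframe we write
$$S+T=z+iy,\qquad S-T=w+ix,$$
with $x,y,z,w$ real, so that
$$W=v(w+ix),\quad Z=u(w+iy),\quad s_2=u(z+ix),\quad t_1=v(z+iy),$$
and $|S|^2-|T|^2=zw+xy$. By \eqref{hess}, the coefficients of $A$, $B$, $\d u$ and $\d v$ in the canonical coframe are functions of $u,v,P,Q,S,T$.

Consider the real $1$-forms
$$\theta:=\tfrac13\,\d(k-s)-P\,\d\f,\qquad \vartheta:=\d t-Q\,\d\f,\qquad\varpi:=\d s-P\,\d\f .$$
The first two vanish on $\cD_2$, and the third on $\cD_1$. We denote their coefficients on $\a$, $\a$ and $\b$ by $\theta_1$, $\vartheta_1$ and $\varpi_2$ respectively. The next lemma contains the main compatibility condition.

\begin{lemma}\label{key}
One has $P_{22}=P\f_2^2+3\f_2s_2$ and
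\begin{align}
\theta_1\bp_1-\bar\theta_1\f_1&=P_2\bp_2-P_{\bar2}\f_2,\label{c1}\\
\theta_1\bar T-\bar\theta_1S&=QP_2+\bp_2P_{22}-\f_2(P_{\bar22}+\bp_1P_1-\f_1P_{\bar1}).\label{c2}
\end{align}
Moreover, $\theta\wedge\vartheta=0$ on $\cU$.
\end{lemma}
\begin{proof}
By \eqref{comm} and \eqref{DS}, $S_{\bar12}=S_{2\bar1}+2\bp_1\f_2S=P\f_2^2+2\f_2s_2$. The first formula follows, since $P_2=S_{\bar1}+s\f_2$. The equation $\d\theta=-\d P\wedge\d\f$ gives \eqref{c1} and
$$(\theta_1)_2=P_1\f_2-P_2\f_1,\qquad(\bar\theta_1)_2=P_{\bar1}\f_2-P_2\bp_1 .$$
Differentiating \eqref{c1} along $e_2$ now yields \eqref{c2}.

In the canonical coframe, $\Im P_{22}=3uvx$ and $P_{\bar22}-P_{2\bar2}=\bp_1P_1-\f_1P_{\bar1}=2iuvx$. The imaginary parts of \eqref{c1} and \eqref{c2} are therefore
$$u\,\Im\theta_1=v\,\Im P_2,\qquad z\,\Im\theta_1-y\,\Re\theta_1=Q\,\Im P_2 .$$
As $\vartheta_1=vz-Qu+ivy$, we get $\Im(\theta_1\bar\vartheta_1)=0$.
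\end{proof}

By \eqref{str}, a real vector field $K$ with $K^1:=\a(K)$ and $K^2:=\b(K)$ satisfies
\begin{equation}\label{lie}
\mathcal L_K\a=DK^1-\bp_1(K^2\bb-\bar K^2\b)+iA(K)\a,
\end{equation}
and similarly for $\b$. It is an infinitesimal automorphism if and only if $K(\f)=0$ and $\mathcal L_K\a$, $\mathcal L_K\b$ are imaginary multiples of $\a$, $\b$ respectively.

We will also use the following classical facts of \'E. Cartan (cf. \cite[Ch. 14]{o}, \cite[App. A]{br}). Suppose that a manifold $N$ carries a coframe and a map $f:N\to\RM^r$, and that the structure functions of the coframe and the coefficients of $\d f$ are given smooth functions of $f$.
\begin{itemize}
\item[(C1)] The coframe and $f$ are determined near a point, up to diffeomorphism, by the value of $f$ at that point. If $f$ is a submersion, the germs of vector fields preserving the coframe and $f$ form a Lie algebra of dimension $\dim N-r$.
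\item[(C2)] If the given functions are real analytic, then the coframe and $f$ are real analytic in suitable coordinates.
\end{itemize}

\section{Holomorphic bivector fields}

From now on all ambik\"ahler manifolds are compact, connected and proper. Set
$$\sigma_\pm:=e^{\mp\f}(S\pm\f_1\f_2),\qquad\tau_\pm:=e^{\mp\f}(T\pm\f_1\bp_2).$$

\begin{prop}\label{hol}
The bivector fields $\bar\sigma_\pm\,e_1\wedge e_2$ are $J_+$-holomorphic, and the bivector fields $\bar\tau_\pm\,e_1\wedge e_{\bar2}$ are $J_-$-holomorphic. Moreover,
\begin{equation}\label{int}
\int_Me^{\pm4\f}\left(|\sigma_\pm|^2-|\tau_\pm|^2\right)\d\mu^g=0 .
\end{equation}
\end{prop}
\begin{proof}
From \eqref{hess} and \eqref{DS} we get $(\sigma_\pm)_1=(\sigma_\pm)_2=0$ and $(\tau_\pm)_1=(\tau_\pm)_{\bar2}=0$. This proves the first statement, because $\d(\a\wedge\b)=i(A+B)\wedge\a\wedge\b$ and $\d(\a\wedge\bb)=i(A-B)\wedge\a\wedge\bb$.

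By \eqref{str}, a real vector field $Y$ tangent to $\cD_1$ has divergence $2\,\Re(Y^1)_1$. For $Y^1=e^{\pm2\f}\bar W$, \eqref{DW} shows that this is
$$2e^{\pm2\f}\left(|S|^2-|T|^2\pm2\,\Re(W\bp_1)\right),$$
which is twice the integrand in \eqref{int}.
\end{proof}

\begin{lemma}\label{calabi}
If $\sigma_+\equiv\sigma_-\equiv0$ or $\tau_+\equiv\tau_-\equiv0$, then $J_+\mathrm{grad}_g\f\in\aut(M)$, and $\d\f$ vanishes identically on $\cD_1$ or on $\cD_2$.
\end{lemma}
\begin{proof}
In both cases $\f_1\f_2\equiv0$. On a dense open set one of $\f_1,\f_2$ vanishes locally, so $S\equiv T\equiv0$. By \eqref{lie}, $J_+\mathrm{grad}_g\f$ is an infinitesimal automorphism. Being a non-zero Killing field, it is non-vanishing on a connected set. This set is the disjoint union of the open sets $\{\f_1\neq0\}$ and $\{\f_2\ne0\}$, so one of them is empty.
\end{proof}

In the situation of the lemma, the structure is said to be of {\em Calabi type} (cf. \cite{acg0}).

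\begin{thm}\label{ruled}
If $M$ is a compact proper ambik\"ahler manifold, then $(M,J_+)$ and $(M,J_-)$ are holomorphic $\CP^1$-bundles over compact Riemann surfaces. The compact manifolds carrying a proper ambik\"ahler structure are exactly the oriented $S^2$-bundles over closed oriented surfaces.
\end{thm}
\begin{proof}
We claim that $(M,J_+)$ has Kodaira dimension $-\infty$. In the Calabi type case it carries a non-zero holomorphic vector field with zeros, and a compact K\"ahler manifold with such a field is uniruled \cite{lie}.

Otherwise, one of $\bar\sigma_\pm$ is a non-zero anticanonical section. If some plurigenus were non-zero, this section would be nowhere vanishing. We would then have $\sigma_\pm=c_\pm\sigma$, with $\sigma$ nowhere zero and $c_\pm$ constant. Since
$$2\f_1\f_2=(c_+e^{\f}-c_-e^{-\f})\sigma$$
vanishes at the maximum and at the minimum of $\f$, this forces $c_+=c_-=0$, a contradiction.

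By the Enriques--Kodaira classification \cite{bhpv}, the K\"ahler surface $(M,J_+)$ is birationally ruled, so $b^+(M)=1$. The same argument for $J_-$ gives $b^-(M)=1$. Finally, a birationally ruled surface with $b_2=2$ is a $\CP^1$-bundle.

Conversely, the Calabi Ansatz gives proper ambik\"ahler structures on $\mathbb P(\mathbb C\oplus L)$ for every line bundle $L$ of positive degree over a compact Riemann surface \cite{acg0,mmp}. The degrees $1$ and $2$ realize the two $S^2$-bundles.
\end{proof}

\section{Grassmannian structures}\label{s4}

Let $G,G'$ be scalar products on the oriented space $\RM^4$, and let $\mathrm{Gr}\cong S^2\times S^2$ be the Grassmannian of oriented planes. For $X,Y\in\mathrm T_\Pi\mathrm{Gr}=\mathrm{Hom}(\Pi,\RM^4/\Pi)$ we define
$$g(X,Y):=G'(Xf_1,Yf_1)+G'(Xf_2,Yf_2),\qquad J_+X:=X\circ j,\qquad J_-X:=j'\circ X .$$
Here $f_1,f_2$ is a positive $G$-orthonormal basis of $\Pi$, and $G'$ also denotes the quotient scalar product on $\RM^4/\Pi$. The maps $j$ and $j'$ are the rotations by $\pi/2$ of $(\Pi,G)$ and of $(\RM^4/\Pi,G')$. The almost complex structures $J_\pm$ are $g$-orthogonal and induce opposite orientations. Let $e^{-\f(\Pi)}$ be the $G'$-area of $f_1\wedge f_2$.

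\begin{prop}
The pairs $(e^{\pm\f}g,J_\pm)$ are K\"ahler structures on $\mathrm{Gr}$.
\end{prop}
\begin{proof}
When $G=G'$ we obtain the symmetric metric of $\mathrm{Gr}$ and its two parallel complex structures. Denote these by $J^G_\pm$, and their K\"ahler forms by $\omega^G_\pm$. In general $J_+=J_+^G$ and $J_-=J_-^{G'}$, so both are integrable.

The expression $g(J_+X,Y)=G'(Xf_2,Yf_1)-G'(Xf_1,Yf_2)$ depends on $G$ only through the bivector $f_1\wedge f_2$, and is linear in it. It thus equals $e^{-\f}\omega_+^{G'}(X,Y)$. Similarly, $g(J_-X,Y)$ depends on $G'$ only through the area form of $\RM^4/\Pi$. This area form is a constant multiple of $e^{\f}$ times the one defined by $G$. Hence $g(J_-\cdot,\cdot)$ is a constant multiple of $e^\f\omega^G_-$.
\end{proof}

We call this ambik\"ahler structure {\em Grassmannian}. Choose a $G$-orthonormal basis $E_1,\dots,E_4$ in which $G'$ is diagonal, with eigenvalues $\lambda_1\le\dots\le\lambda_4$, and put $\mu_i:=1/\lambda_i$. The structure is proper unless all the $\lambda_i$ are equal. It is called {\em simple} if they are distinct.

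The function $\f$ attains its maximum at $\Pi_0:=\mathrm{span}(E_1,E_2)$, and in the simple case only there and at the same plane with the other orientation. The nearby planes are spanned by $E_i+a_{3i}E_3+a_{4i}E_4$, for $i=1,2$. At $\Pi_0$ we find
$$g=\sum_{i\le2<p}\lambda_p\,\d a_{pi}^2,\qquad\mathrm{Hess}\,\f=\sum_{i\le2<p}(\mu_p-\mu_i)\lambda_p\,\d a_{pi}^2 .$$
On the other hand, at a critical point of $\f$ on any ambik\"ahler manifold, \eqref{hess} gives
\begin{equation}\label{H}
\mathrm{Hess}\,\f=2P|\a|^2+2Q|\b|^2+4\,\Re(S\a\b)+4\,\Re(T\a\bb).
\end{equation}
The last two terms are the $J_+$-anti-invariant and the $J_-$-anti-invariant parts. Comparing the two expressions, we obtain at $\Pi_0$:
\begin{equation}\label{mu}
4P=4Q=\mu_3+\mu_4-\mu_1-\mu_2,\qquad4|S|=\mu_1-\mu_2,\qquad4|T|=\mu_3-\mu_4 .
\end{equation}

\begin{lemma}\label{simple}
A Grassmannian structure has $\aut(\mathrm{Gr})=0$ if and only if it is simple.
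\end{lemma}
\begin{proof}
If two eigenvalues coincide, then $0\ne\mathfrak{so}(G)\cap\mathfrak{so}(G')\subset\aut(\mathrm{Gr})$. In the simple case, every $K\in\aut(\mathrm{Gr})$ vanishes at the isolated maximum $\Pi_0$. Its linearization there lies in $\mathfrak u(1)\oplus\mathfrak u(1)$ and preserves $S$ and $T$. These are non-zero and have weights $(1,1)$ and $(1,-1)$, so the linearization vanishes. As $K$ is a Killing field, $K=0$.
\end{proof}

\section{Regularity issues}

Ambik\"ahler structures need not be real analytic, since the known families depend on arbitrary functions. In this section we show that analyticity holds on a large set, except in two explicit cases.

A subset of $M$ is called {\em negligible} if it is closed and its $3$-dimensional Hausdorff measure vanishes. A smooth function is {\em flat} at a point if its Taylor series there is zero.

\begin{lemma}\label{ext}
If $M\setminus M'$ is negligible, then $M'$ is connected and dense. Every locally constant sheaf of infinitesimal automorphisms on $M'$ extends to one on $M$, and so defines a subspace of $\aut(\hat M)$ of the same dimension, where $\hat M$ is the universal cover.
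\end{lemma}
\begin{proof}
Let $\mathcal B$ be a convex ball and $q\in\mathcal B\cap M'$. Almost every geodesic ray from $q$ in $\mathcal B$ avoids $M\setminus M'$. The points joined to $q$ by a geodesic segment in $\mathcal B\cap M'$ thus form a dense, open, star-shaped subset $\mathcal B'$ of $\mathcal B$. This proves the first statement.

A germ $K$ of the sheaf at $q$ extends to $\mathcal B'$. The pair $(K,\nabla^gK)$ is parallel for a smooth connection on $\mathrm TM\oplus\Lambda^2M$ \cite{ko}. Radial parallel transport from $q$ therefore extends $K$ smoothly to $\mathcal B$, and the extension is an infinitesimal automorphism by continuity. This proves the second statement.
\end{proof}

\begin{lemma}\label{zero}
Let $f$ be a nowhere flat complex function. Its zero set is contained in countably many smooth hypersurfaces. Suppose that $f$ vanishes on a measurable subset $E$ of a hypersurface $N$. Then every complex vector field $Y$ such that $Yf$ is a smooth multiple of $f$ is tangent to $N$ almost everywhere on $E$, and so is the bracket of two such fields.
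\end{lemma}
\begin{proof}
Near a point where $f$ vanishes to order exactly $j$, all such points lie in the regular zero set of the real or imaginary part of some derivative of order $j-1$. This gives the first statement.

Let $E_j\subset E$ be the subset where the order is $j$, and let $r$ be a defining function of $N$. At a density point of $E_j$ in $N$, every smooth function vanishing on $E_j$ has zero derivative along $N$. Applying this to the derivatives of $f$ of order $j-1$, we see that the leading Taylor term of $f$ is a non-zero multiple of $(\d r)^j$. Comparing terms of order $j-1$ in the equation for $Yf$ gives $Yr=0$. The same remark on density points, applied to $Yr$ and $Y'r$, shows that $[Y,Y']r=0$ almost everywhere on $E$.
\end{proof}

Assume that $M$ is not of Calabi type. Then $\f_1$ and $\f_2$ are nowhere flat, since otherwise $\sigma_+$ and $\sigma_-$ would both be flat at some point, hence zero. In particular $\cU$ is dense. By Proposition \ref{hol}, the ratios
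$$\pi_+:=\sigma_-/\sigma_+,\qquad\pi_-:=\tau_-/\tau_+$$
are defined, as maps to $\CP^1$, on an open set $M^\circ\supset\cU$ with negligible complement. They are anti-holomorphic for $J_+$ and $J_-$ respectively. If $\pi_+$ is a constant $c$, then on $\cU$
\begin{equation}\label{F}
S=F(\f)\f_1\f_2,\qquad\hbox{where}\quad F(\f)=\frac{e^{2\f}+c}{e^{2\f}-c},\qquad F'=1-F^2 .
\end{equation}
Similarly, $T=F(\f)\f_1\bp_2$ if $\pi_-=c$. Note that if $S$ (resp. $T$) is real in the canonical coframe on some open set, then $\pi_+$ (resp. $\pi_-$) is real there, hence constant.

\begin{prop}\label{reg}
If $M$ is not of Calabi type, then one of the following holds:
\begin{itemize}
\item[$(a)$] $\pi_+$ and $\pi_-$ are equal to the same constant in $\RM\cup\{\infty\}$;
\item[$(b)$] the set $\cO:=\{ZW\neq0\}\subset\cU$ has negligible complement, and the structure is real analytic on $\cO$.
\end{itemize}
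\end{prop}
\begin{proof}
Suppose first that $W$ is flat at some $q\in M^\circ$. Since $\sigma_-\tau_+-\sigma_+\tau_-=2\f_1W$, the maps $\pi_+$ and $\pi_-$ agree to infinite order at $q$. In an affine chart, $(\pi_+)_1=(\pi_+)_2=0$ and $(\pi_-)_{\bar2}=0$, so $(\pi_+)_{\bar2}$ is flat at $q$. By \eqref{comm}, $\f_1(\pi_+)_{\bar1}$ is flat too, and hence so is $\d\pi_+$. Thus $\pi_+=\pi_-=c$ is constant.

Assume that $c\notin\RM\cup\{\infty\}$. Then $F$ has no pole, $\Im F\ne0$, and the formulas $S=F\f_1\f_2$, $T=F\f_1\bp_2$ hold on $M$. By \eqref{DS}, the functions
$$S_{\bar1}=\f_2(F's+FP+|F|^2s),\qquad(\bar T)_1=\f_2(\bar F's+\bar FP+|F|^2s)$$
are equal. This gives $P=2s\,\Re F$, and therefore $\d s=2s\,(\Re F)\,\d\f$. As $s$ vanishes at the maximum of $\f$, it vanishes identically, a contradiction. So $(a)$ holds. By symmetry, $(a)$ also holds if $Z$ is flat at a point of $M^\circ$.

We may now assume that $Z$ and $W$ are nowhere flat on $M^\circ$. Suppose that $W$ vanishes on a set $E$ of positive measure in a hypersurface $N\subset M^\circ$. By \eqref{DW},
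$$W_1=0,\qquad\bp_2W_2+\f_2W_{\bar2}=QW .$$
By Lemma \ref{zero}, the plane $\cD_1$ and the vector $\bp_2e_2+\f_2e_{\bar2}$ are tangent to $N$ almost everywhere on $E$. So is $[e_1,e_{\bar1}]$, which equals $\bp_2e_2-\f_2e_{\bar2}$ modulo $\cD_1$. Consequently $\f_2=0$ almost everywhere on $E$. Since $(\f_2)_2=0$, the lemma applied to $\f_2$ shows that $\cD_2$ is also tangent to $N$ almost everywhere on $E$, which is absurd. Thus the zero set of $W$ is negligible, and likewise that of $Z$.

To prove analyticity we apply (C2) to the canonical coframe and the functions
$$\f,\ u,\ v,\ S,\ T,\ P,\ Q,\ k,\ l,\ P_2,\ Q_1,\ P_{2\bar2},\ Q_{1\bar1}.$$
The derivatives of the first seven are rational in these functions, by \eqref{hess} and \eqref{DS}. The derivative $k_2$ is given by \eqref{k2}. The derivative $k_1$ is obtained from \eqref{c1} and \eqref{c2}, which form a linear system for $(\theta_1,\bar\theta_1)$ with determinant $-Z$. Next, $P_{22}$ is given by Lemma \ref{key}, while $P_{21}=P_{12}$ and $P_{2\bar1}=\overline{P_{1\bar2}}$ are obtained by differentiating $P_1=k\f_1+W$. The same applies to $l$ and $Q_1$ by symmetry.

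For $a=1,\bar1,2$, the rules \eqref{comm} express $P_{2\bar2a}$ in terms of $P_{2a\bar2}$ and known quantities. The case $a=\bar2$ follows by conjugation, and $Q_{1\bar1}$ is treated symmetrically. All denominators are products of $u$, $v$, $Z$, $W$ and their conjugates, so (C2) applies on $\cO$.
\end{proof}

\section{Infinitesimal automorphisms}

We can now describe the possible symmetries.

\begin{thm}\label{aut}
Let $M$ be a compact proper ambik\"ahler manifold with universal cover $\hat M$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $M$ is of Calabi type, and $J_+\mathrm{grad}_g\f\in\aut(M)$;
\item[$(ii)$] $\aut(\hat M)$ contains a $2$-dimensional abelian subalgebra whose generic orbits are Lagrangian for $\omega_+$ and $\omega_-$ (the ambitoric case);
\item[$(iii)$] $\aut(\hat M)$ and its generic orbits have dimension $3$;
\item[$(iv)$] $\aut(\hat M)$ has dimension $1$;
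\item[$(v)$] $\aut(\hat M)=0$, and there is a constant $\kappa$ such that on $M$
\begin{equation}\label{sys}
P=Q,\qquad k=s+3t+\kappa,\qquad l=t+3s+\kappa .
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{calabi} we may assume that $M$ is not of Calabi type.

\begin{lemma}
In case $(a)$ of Proposition \ref{reg}, statement $(ii)$ holds.
\end{lemma}
\begin{proof}
On $\cU$ we have $S=F\f_1\f_2$ and $T=F\f_1\bp_2$ with $F$ real. Hence $\d(\d_2\f)=-\d(\d_1\f)=F\,\d_1\f\wedge\d_2\f$. Together with $F'=1-F^2$, this shows that the linear system
$$\d f=(h-Ff)\,\d_2\f,\qquad\d h=(f-Fh)\,\d_1\f$$
for real functions $f,h$ is completely integrable. By \eqref{lie}, each solution defines an infinitesimal automorphism $K$ with $K^1=-if\bp_1$ and $K^2=-ih\bp_2$. These fields span a plane which is Lagrangian for $\omega_\pm$. Since they preserve $\omega_+$, they commute.

We now extend the system to $M^\circ$. Near a point of $M^\circ$, choose a sign $\varepsilon$ with $\sigma_\varepsilon\ne0$. As $|\sigma_\varepsilon|=|\tau_\varepsilon|$, we can choose the coframe so that $\sigma_\varepsilon=\tau_\varepsilon>0$. Then $\f_1$, $\f_2$ and $S=T$ are real. By \eqref{hess}, $iA=a(\ba-\a)$ and $iB=b(\bb-\b)$, where $a=P/(2\f_1)$ and $b=Q/(2\f_2)$ on $\cU$. Since $A$ and $B$ are smooth, so are $a$ and $b$. In terms of $p=f\f_1$ and $q=h\f_2$, the system becomes
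$$\d p=ap\,(\a+\ba)+\f_1q\,(\b+\bb),\qquad\d q=bq\,(\b+\bb)+\f_2p\,(\a+\ba).$$
Its coefficients are smooth, and it is completely integrable by continuity. We obtain a locally constant sheaf of rank $2$ on $M^\circ$, and Lemma \ref{ext} applies.
\end{proof}

From now on we are in case $(b)$, and we work in the canonical coframe on the connected set $\cO$. On an analytic Riemannian manifold, germs of Killing fields extend along all paths \cite{no}. So the infinitesimal automorphisms form a locally constant sheaf on $\cO$, and by Lemma \ref{ext} we can compute $\aut(\hat M)$ near any point of $\cO$.

\begin{lemma}
If $xy\equiv0$ on $\cO$, then $(iii)$ holds.
\end{lemma}
\begin{proof}
By analyticity and symmetry we may assume $x\equiv0$. Then $w\ne0$ and $W\bp_1=\bar W\f_1$. We differentiate this identity using \eqref{DW}. The real part of its derivative along $e_1$ gives $Pvw=uzw$. The imaginary part of its derivative along $e_2$ gives $vwy=uQx=0$. Thus $Pv=uz$ and $y\equiv0$, and by symmetry $Qu=vz$.

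This means that $\d s=P\,\d\f$ and $\d t=Q\,\d\f$, so $u,v,P,Q$ are locally functions of $\f$. Since $S$ and $T$ are real, the same holds for them by \eqref{F}. We conclude by (C1) with $f=\f$.
\end{proof}

It remains to consider a small connected open subset of $\cO$ on which $xy\ne0$. We will shrink it when needed. There the forms $\d\f,\vartheta,\varpi$ are independent, and they span the same space as $\d\f,\d s,\d t$. Let $X$ be a vector field spanning their common kernel. We call a function {\em basic} if it is annihilated by $X$, that is, if it is locally a function of $\f,s,t$.

By Lemma \ref{key}, $\theta=\xi\vartheta$ for some real function $\xi$. In particular $k$ is basic. Differentiating, we get
$$(\d P-\xi\,\d Q)\wedge\d\f+\d\xi\wedge\vartheta=0 .$$
We apply Cartan's lemma to this equation and to its counterpart with the indices exchanged, in which $\eta$ plays the role of $\xi$. This gives functions $c_1,\dots,c_6$ such that
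\begin{equation}\label{car}
\begin{aligned}
\d P-\xi\,\d Q&=c_1\d\f+c_2\vartheta,\qquad&\d\xi&=c_2\d\f+c_3\vartheta,\\
\d Q-\eta\,\d P&=c_4\d\f+c_5\varpi,&\d\eta&=c_5\d\f+c_6\varpi .
\end{aligned}
\end{equation}
Likewise $l$ is basic. We also record that if $x\equiv y$, then $T$ is real, so $T=uvF(\f)$ with $F$ real, and \eqref{DS} gives
\begin{equation}\label{UV}
U=(1-F^2)u^2v+F(Pv+uS),\qquad V=(1-F^2)uv^2+F(Qu+vS).
\end{equation}
The case $x\equiv-y$ is reduced to this one by exchanging $J_+$ and $J_-$.

\begin{lemma}
If $P$ and $Q$ are basic, then $(iv)$ holds.
\end{lemma}
\begin{proof}
By (C1) with $f=(\f,s,t)$, it is enough to show that $S$ and $T$ are basic. Put $p:=\partial P/\partial t$ and $q:=\partial Q/\partial s$. The chain rule and \eqref{DS} show that
$$(w+ix)-p(z+iy)\qquad\hbox{and}\qquad(w+iy)-q(z+ix)$$
are real and basic. Hence $x=py$ and $q=1/p$.

If $p^2\neq1$, then $z$ and $w$ are basic. In that case the operator $e_1+e_{\bar1}$ preserves basic functions, since it maps $\f,s,t$ to $2u,2Pu,2vz$. By \eqref{DW},
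$$(e_1+e_{\bar1})(uvw)=Pvw+u(zw+xy).$$
So $xy$ is basic, and therefore $x$ and $y$ are basic too.

If $p^2\equiv1$, we may assume $x\equiv y$. Then $T=uvF(\f)$ is basic. For $H:=S/(\f_1\f_2)$, the formulas \eqref{DS} and \eqref{UV} give
$$\d H-(1-H^2)\,\d\f=\frac{S-T}{st}\,(\varpi_2\,\ba+\vartheta_1\,\bb).$$
Since $x=y$, we can take $\a(X)=i\bar\vartheta_1$ and $\b(X)=-i\bar\varpi_2$. The right hand side then vanishes on $X$, so $S$ is basic.
\end{proof}

In the remaining case, \eqref{car} allows us to assume that $X(P)$ and $X(Q)$ are nowhere zero and that $\xi\eta=1$. Then $\f,s,t,P$ are independent, so $\aut(\hat M)=0$.

Adding $\xi$ times the equation for $\d Q$ in \eqref{car} to the equation for $\d P$ gives $c_2=c_5=0$. From $\d(\xi\eta)=0$ we then get $c_3=c_6=0$. So $\xi$ is a non-zero constant, and there are functions $\zeta,\chi,\tilde\chi$ of $\f$ such that
\begin{equation}\label{xi}
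P=\xi Q+\zeta,\qquad k=s+3\xi t+\chi,\qquad l=t+3s/\xi+\tilde\chi,\qquad\chi'=3\zeta .
\end{equation}
In particular $\Im P_2=\xi uy$ and $\Im Q_1=vx/\xi$. Using \eqref{DS}, \eqref{DW} and \eqref{k2}, we compute
\begin{align*}
\Im P_{12}&=(s-t/\xi)x+(k+Q)\,\Im S,&\Im Q_{12}&=(t-\xi s)y+(l+P)\,\Im S,\\
\Im P_{1\bar2}&=-(s-t/\xi)x+(k-Q)\,\Im T,&\Im Q_{1\bar2}&=(t-\xi s)y+(l-P)\,\Im T .
\end{align*}
On the other hand, \eqref{xi} gives
$$\Im(P_{12}-\xi Q_{12})=\zeta'\,\Im S,\qquad\Im(P_{1\bar2}-\xi Q_{1\bar2})=\zeta'\,\Im T .$$
Put $R:=\xi P-Q$ and $\gamma:=\chi-\xi\tilde\chi-\zeta'$. Since $2\,\Im S=x+y$ and $2\,\Im T=y-x$, the sum and the difference of the last two equations read
\begin{equation}\label{E}
Rx=\big(2(\xi^2-1)s+\gamma\big)y,\qquad Ry=\big(2(\xi-1/\xi)t+\gamma\big)x .
\end{equation}
Multiplying these relations shows that $R^2$ is basic, and hence so is $R$. As $X(R)=(\xi^2-1)X(Q)$, we obtain $\xi=\pm1$.

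We claim that $x^2\not\equiv y^2$. Otherwise we may assume $x\equiv y$. Then \eqref{UV} gives $\Im P_2=Fuy$, so $F=\xi$. Thus one of $\tau_\pm$ vanishes on an open set, and therefore on $M$. By \eqref{int}, the corresponding $\sigma_\pm$ vanishes too. So $S$ and $T$ are both real, which contradicts $y\neq0$.

Now \eqref{E} reduces to $\xi\zeta x=\gamma y$ and $\xi\zeta y=\gamma x$, so $\zeta=\gamma=0$ on an open set. There we have
$$P=\xi Q,\qquad k=s+3\xi t+\kappa,\qquad l=t+3\xi s+\xi\kappa$$
for some constant $\kappa$. These identities hold on $\cO$ by analyticity, and on $M$ by density.

They turn \eqref{hess} and \eqref{DS} into a closed polynomial system for $(\f_1,\f_2,S,T,P)$, without constant terms. These five functions cannot vanish simultaneously at a point, since they would then vanish identically. If $\xi=-1$, however, \eqref{H} shows that they do vanish at a maximum point of $\f$. Thus $\xi=1$, and $(v)$ holds.
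\end{proof}

\section{Ambik\"ahler manifolds without symmetries}

In this last section we identify the structures in case $(v)$.

\begin{thm}\label{main}
Let $M$ be a compact proper ambik\"ahler manifold with universal cover $\hat M$. Then $\aut(\hat M)=0$ if and only if, up to constant rescalings of $g_+$ and $g_-$, $M$ is isomorphic to a simple Grassmannian structure. Two simple Grassmannian structures are isomorphic up to such rescalings if and only if their eigenvalues $(\lambda_1,\dots,\lambda_4)$ are proportional.
\end{thm}
\begin{proof}
One implication is Lemma \ref{simple}. Conversely, assume $\aut(\hat M)=0$, so that \eqref{sys} holds by Theorem \ref{aut}. Simple Grassmannian structures also satisfy \eqref{sys}, by the same theorem, and by continuity so do all Grassmannian structures.

Consider any compact proper structure satisfying \eqref{sys}. On the bundle of adapted coframes, the coframe $(\a,\b,A,B)$ and the functions $(\f_1,\f_2,S,T,P)$ satisfy a closed polynomial system which depends only on $\kappa$. By (C1) and (C2), the structure is analytic. Near a critical point of $\f$ it is determined, up to adding a constant to $\f$, by $\kappa$ and the values of $P$, $|S|$, $|T|$ at that point.

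Let $q$ be a maximum point of $\f$, and choose a coframe at $q$ with $S,T\le0$. The eigenvalues of \eqref{H} are $2(P\pm|S|\pm|T|)$. Hence $-P\ge|S|+|T|$, and $P<0$ because $\f$ is not constant.

Let $c(r)$ be the $D$-geodesic starting at $q$ whose velocity satisfies $\a(\dot c)=\b(\dot c)=1$ in the parallel coframe. Along $c$, the system \eqref{hess}, \eqref{DS}, \eqref{sys} preserves the conditions that $S$, $T$ and $\f_1=\f_2=:u$ are real. Under these conditions it reads
$$\dot u=P+S+T,\qquad\dot P=2\dot S=2\dot T=4u\,(4u^2+\kappa+S-T).$$
So $S-T$ is constant, and the function $\psi:=\frac{\d}{\d r}\f(c(r))=4u$ satisfies
\begin{equation}\label{ode}
\ddot\psi=2\psi^3+8(\kappa+|T|-|S|)\psi,\qquad\psi(0)=0,\qquad\dot\psi(0)=4(P-|S|-|T|),
\end{equation}
where the coefficients are evaluated at $q$.

\begin{lemma}
For a Grassmannian structure, $4\kappa=-(\mu_1+\mu_2+\mu_3+\mu_4)$.
\end{lemma}
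\begin{proof}
By continuity we may assume that the structure is simple. Take $q=\Pi_0$ and consider the curve
$$\Pi_\varepsilon:=\mathrm{span}(\cos\varepsilon\,E_1+\sin\varepsilon\,E_4,\ E_2).$$
On the unoriented Grassmannian, it is locally the common fixed set of the reflections $E_2\mapsto-E_2$ and $E_3\mapsto-E_3$. These preserve $g$ and $\f$, and preserve $J_\pm$ up to sign, so they preserve $D$. The curve is thus a reparametrized $D$-geodesic. It is tangent to the eigenline of the smallest eigenvalue of $\mathrm{Hess}\,\f$, so it coincides with $c$.

Put $\rho:=\lambda_1\cos^2\varepsilon+\lambda_4\sin^2\varepsilon$. Along the curve, $e^{-2\f}=\lambda_2\rho$ and $|\partial_\varepsilon|_g^2=\lambda_1\lambda_4/\rho$. Since $|\dot c|_g^2=2$, we obtain
$$\psi^2=2(\mu_1+\mu_4-\mu_1\mu_4\rho-1/\rho),\qquad\dot\rho=-2\rho\psi .$$
Differentiating twice yields $\ddot\psi=2\psi^3-4(\mu_1+\mu_4)\psi$. The claim follows by comparison with \eqref{ode} and \eqref{mu}.
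\end{proof}

We return to $M$, and {\em define} real numbers $\mu_1,\dots,\mu_4$ by the formula of the lemma and by \eqref{mu} at $q$. The inequalities $-P\ge|S|+|T|$ and $P<0$ give $\mu_1\ge\mu_2\ge\mu_3\ge\mu_4$ and $\mu_1>\mu_4$. Integrating \eqref{ode} once, we get
$$\dot\psi^2=\psi^4-4(\mu_1+\mu_4)\psi^2+4(\mu_1-\mu_4)^2 .$$
As $M$ is compact, $c$ is defined for all $r$ and $\f$ is bounded. Since $\psi(0)=0$ and $\dot\psi(0)<0$, the function $\dot\psi$ must vanish somewhere. At such a point $\ddot\psi\ne0$, because $\psi$ is not constant. The right hand side, viewed as a quadratic polynomial in $\psi^2$, therefore has a simple positive root. This means that $\mu_1+\mu_4>0$ and $\mu_1\mu_4>0$, so all the $\mu_i$ are positive.

The Grassmannian structure with eigenvalues $1/\mu_i$ thus exists, and it has the same $\kappa,P,|S|,|T|$ at $\Pi_0$ as $M$ has at $q$. The two structures are then isomorphic near these points, up to adding a constant to $\f$. A local isometry between complete simply connected analytic Riemannian manifolds extends to a global one \cite[Ch. VI, \S6]{kn}, and by analyticity the extension preserves $J_\pm$ and $\d\f$. Hence $\hat M$ is Grassmannian, and it is simple by Lemma \ref{simple}. In particular $\pi_1(M)$ is finite, so it is trivial by Theorem \ref{ruled}.

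Finally, the $\mu_i$ are determined by the invariants $\kappa,P,|S|,|T|$ at a maximum point of $\f$, and rescaling $g_\pm$ multiplies these invariants by a common factor. Conversely, proportional eigenvalues clearly give the same structure up to rescaling.
\end{proof}

\begin{coro}
The conformal class of a simple Grassmannian structure has no non-zero conformal Killing vector field. In particular, the K\"ahler metrics $g_\pm$ have finite isometry groups, and each of them carries a nowhere vanishing, non-parallel conformal Killing $2$-form.
\end{coro}
\begin{proof}
The manifold $S^2\times S^2$ has signature zero and admits no conformally flat metric, so neither half $\mathcal W^\pm$ of the Weyl tensor vanishes identically. Where $\mathcal W^\pm\ne0$, the K\"ahler form $\omega_\pm$ spans its simple eigenspace \cite[Ch. 16]{besse}. A conformal Killing field $K$ therefore preserves $J_\pm$ on some open set, and everywhere by analyticity. Then $\mathcal L_K\omega_\pm$ is a closed multiple of $\omega_\pm$, hence a constant multiple, and it vanishes because $M$ is compact. Thus $K\in\aut(\mathrm{Gr})=0$. The conformal Killing forms are $e^{\pm3\f}\omega_\mp$.
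\end{proof}

\end{document}
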